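\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\harg}[3]{\left[\genfrac{}{}{0pt}{}{#1}{#2};#3\right]}

\begin{document}
\begin{center}{\Large\bf A transfer principle for multivariable\\
basic hypergeometric series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
We consider the series with Macdonald polynomial argument which arise from $1$
by repeatedly multiplying by $q$-binomial products and inserting $q$-shifted
factorials into the coefficients, the parameters being independent of $q$.
We prove that an identity between two such series holds for arbitrary argument,
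in any number of variables and for all $t$, if and only if it holds in one
variable, and that this happens if and only if two plane rational curves
coincide. A similar criterion governs identities between the operations
themselves. The same method shows that Cherednik's action of $SL_2(\zz)$ on
symmetric $q$-difference operators extends to the group of all birational maps
of the plane preserving $dx\wedge dy/xy$.
\end{quote}

\setcounter{section}{-1}
\section{Introduction}

Kaneko and Macdonald \cite{kaneko,mac2} attached to the Macdonald polynomials
in $z=(z_1,\ldots,z_n)$ the series
\begin{equation}\label{def}
{}_r\Phi_s\harg{a_1,\ldots,a_r}{b_1,\ldots,b_s}{z}:=
\sum_\lambda\left((-1)^{|\lambda|}q^{n(\lambda')}\right)^{s+1-r}
\frac{(a_1)_\lambda\cdots(a_r)_\lambda}
{(b_1)_\lambda\cdots(b_s)_\lambda\,h'_\lambda}\,P_\lambda(z;q,t),
\end{equation}
the notation being that of Section \ref{not}. The basic question about these
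series is how much of the one-variable theory \cite{gr} they inherit.

The $q$-binomial theorem and the Gauss sum were extended in \cite{kaneko,mac2}.
Baker and Forrester \cite{bf} went on to the transformations of Heine, Euler,
Pfaff--Kummer, Sears and Bailey. Of these five, only Euler's was obtained for
arbitrary $z$; the others need an argument proportional to
$(1,t,\ldots,t^{n-1})$. Rains \cite{rains1} later found skew versions of the
$q$-Saalsch\"utz and Sears formulae, and Lascoux, Rains and Warnaar \cite{lrw}
obtained several identities with arbitrary argument by bringing in
interpolation polynomials. Chen \cite{chen} has recently characterized
(\ref{def}) by $q$-difference equations.

There are parallel results for operators. Cherednik \cite{cher} showed that
$SL_2(\zz)$ acts projectively on the double affine Hecke algebra, and Garsia
and Mellit \cite{gm} extended the five-term relation of the quantum dilogarithm
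to Macdonald polynomials. Closest in spirit to what follows is Rains' work
\cite{rains2} on deformed symmetric powers of rational surfaces, which is
elliptic and of type $C$.

Our purpose is to replace the extension of formulae one at a time by a general
theorem. The series (\ref{def}) is built from $1$ by two kinds of operation:
multiplication by $\prod_i(az_i)_\infty^{\pm1}$, and multiplication of the
coefficient of $P_\lambda$ by a hypergeometric term. We allow these to be
composed in any order and any number of times. Theorem \ref{main} states that
{\it every one-variable identity between two of the resulting series, with
parameters independent of $q$, remains true for all $n$, all $t$ and arbitrary
$z$}. It also decides such an identity by a finite computation with rational
functions of one variable. Theorem \ref{op} is the corresponding statement for
operators. In Theorem \ref{daha} we extend Cherednik's action of $SL_2(\zz)$ to
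the whole symplectic Cremona group.

These theorems concern two-term identities. They say nothing about linear
relations among three or more series or about the convergence of bilateral
series, and the condition on the parameters cannot be dropped
(Section \ref{limit}).

Two ideas behind the proof come from elsewhere. For $n=1$, the passage from
relations among birational maps to quantum dilogarithm identities is familiar
from cluster algebras \cite{fg,kn}. The proposal that birational maps of the
plane should lift, up to conjugation, to non-commuting variables is due to
Kontsevich (see \cite{kont}), and Usnich \cite{usnich} obtained an action of
this kind from the derived category of the plane. Lemma \ref{push} below is an
elementary substitute for such sheaf-theoretic arguments, which applies to
arbitrary linear operators.

Section 1 collects what we need about Macdonald polynomials, and the transfer
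principle is stated in Section 2. Section 3 studies birational maps in
non-commuting variables, and Section 4 completes the proof. Examples are given
in Section 5, among them a $q$-Pfaff--Kummer transformation with arbitrary
argument. Section 6 deals with the Cremona group.

\section{Notations}\label{not}

Throughout, $q$ and $t$ are indeterminates and $\kk=\cc(q,t)$. We write
$P_\lambda$ for the Macdonald polynomial \cite{mac}, put
$n(\lambda)=\sum_i(i-1)\lambda_i$, and follow \cite{bf} in setting
$$
(a)_\lambda=t^{n(\lambda)}\prod_{(i,j)\in\lambda}(1-aq^{j-1}t^{1-i}),\qquad
h'_\lambda=\prod_{(i,j)\in\lambda}(1-q^{\lambda_i-j+1}t^{\lambda'_j-i}).
$$
The product $(z)_\infty=\prod_{j\ge0}(1-zq^j)$ is read as a power series in $z$
over $\cc(q)$. The $q$-binomial theorem \cite[Thm.~3.5]{kaneko} is
\begin{equation}\label{qbin}
\sum_\lambda\frac{(a)_\lambda}{h'_\lambda}P_\lambda(z)
=\prod_{i=1}^n\frac{(az_i)_\infty}{(z_i)_\infty}.
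\end{equation}

We also need the nonsymmetric polynomials \cite{cher,knop,sahi}, in the
conventions of \cite{bf2}. Let $s_i$ interchange $z_i$ and $z_{i+1}$, and put
$$
T_i=t+\frac{tz_i-z_{i+1}}{z_i-z_{i+1}}(s_i-1),\qquad
(\omega f)(z)=f(qz_n,z_1,\ldots,z_{n-1}).
$$
These operators are invertible and preserve degree. The $T_i$ commute with
multiplication by symmetric functions, and
\begin{equation}\label{hecke}
T_iz_iT_i=tz_{i+1},\qquad \omega z_1=qz_n\omega .
\end{equation}
Everything will be expressed through the two operators
\begin{equation}\label{XY}
X:=z_n,\qquad Y:=q^{-1}\omega T_1^{-1}\cdots T_{n-1}^{-1},
\end{equation}
which commute with $T_1,\ldots,T_{n-2}$. Here $qY$ is the last Cherednik
operator. From (\ref{hecke}),
\begin{equation}\label{comm}
XY=YXC,\qquad
C:=q^{-1}t^{n-1}(T_{n-1}\cdots T_1T_1\cdots T_{n-1})^{-1}.
\end{equation}

The nonsymmetric Macdonald polynomials $E_\eta$, $\eta\in\zz^n$, form a basis
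of the Laurent polynomials, and those with all $\eta_i\ge0$ form a basis of the
polynomials. They satisfy $E_0=1$ and
\begin{align}
YE_\eta&=q^{\eta_n-1}t^{-\#\{j<n\,:\,\eta_j\ge\eta_n\}}E_\eta,\label{eig}\\
z_n\omega E_\eta&=q^{\eta_1}E_{(\eta_2,\ldots,\eta_n,\eta_1+1)}.\label{raise}
\end{align}
The span $V_\lambda$ of the $E_\eta$ with $\eta$ a permutation of $\lambda$
contains $P_\lambda$ and is stable under $\omega$ and the $T_i$.

We work in $V=\kk[[z_1,\ldots,z_n]]$. On $V$ the operator $X-a$ is invertible
for every complex $a\ne0$. By (\ref{eig}) and (\ref{raise}), $Y-a$ is
invertible for every complex $a\ne1$, while
\begin{equation}\label{ker}
\ker(Y-1)=\kk E_{(0,\ldots,0,1)}=\kk z_n .
\end{equation}

\section{The transfer principle}

In one variable, Euler's transformation
\begin{equation}\label{euler}
{}_2\phi_1\harg{a,b}{c}{z}=\frac{(abz/c)_\infty}{(z)_\infty}\,
{}_2\phi_1\harg{c/a,c/b}{c}{\frac{abz}{c}}
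\end{equation}
equates two series, each obtained from $1$ by multiplying by infinite products
and by rescaling coefficients. We now define these operations for all $n$.

Let $\rho\in\cc(x)$ satisfy $\rho(0)=1$, and let $\sigma\in\cc(y)$ have neither
a zero nor a pole at $y=1$. If $\rho(x)=\prod_j(1-a_jx)/\prod_l(1-c_lx)$, let
$A_\rho$ be multiplication by
$$
\prod_{i=1}^n\frac{\prod_j(a_jz_i)_\infty}{\prod_l(c_lz_i)_\infty}.
$$
Let $B_\sigma$ act on $V_\lambda$, and so on $P_\lambda$, as multiplication by
$$
\sigma_\lambda:=\prod_{(i,j)\in\lambda}\sigma(q^{j-1}t^{1-i}).
$$
Both are invertible operators on $V$, with inverses $A_{1/\rho}$ and
$B_{1/\sigma}$. They commute with the $T_i$, preserve symmetric series and do
not change constant terms. A constant $\sigma=c$ gives the substitution
$z\mapsto cz$. We write $\nabla:=B_y$, so that
$\nabla P_\lambda=q^{n(\lambda')}t^{-n(\lambda)}P_\lambda$.

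A {\it word} is a product $W=W_m\cdots W_1$ of such operators, and we call
$W1$ a {\it nested series}. A given word makes sense for every $n$. For
example, the case $a=0$ of (\ref{qbin}) shows that (\ref{def}) equals
\begin{equation}\label{hyp}
B_\sigma A_{1-x}^{-1}1,\qquad
\sigma(y)=(-y)^{s+1-r}\frac{(1-a_1y)\cdots(1-a_ry)}{(1-b_1y)\cdots(1-b_sy)}.
\end{equation}
Longer words give sums over chains of partitions.

To $A_\rho$ and $B_\sigma$ we attach the birational maps
\begin{equation}\label{maps}
\alpha_\rho(x,y)=\Big(x,\frac{y}{\rho(x)}\Big),\qquad
\beta_\sigma(x,y)=\Big(\frac{x}{\sigma(y)},y\Big),
\end{equation}
and to $W$ the composite $w=w_m\circ\cdots\circ w_1$. Each of these maps fixes
$(0,1)$ and is an isomorphism between Zariski neighbourhoods of that point, so
it permutes the irreducible curves through $(0,1)$. Let $\Gamma_W$ be the image
under $w$ of the line $y=1$. For (\ref{hyp}) it is the curve
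$x=(1-y)/\sigma(y)$.

\begin{thm}\label{main}
For any two words $W$ and $W'$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $W1=W'1$ when $n=1$;
\item[\rm(b)] $\Gamma_W=\Gamma_{W'}$;
\item[\rm(c)] $W1=W'1$ in $\kk[[z_1,\ldots,z_n]]$ for every $n$.
\end{itemize}
\end{thm}

\begin{thm}\label{op}
For any two words $W$ and $W'$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $W=W'$ as operators when $n=1$;
\item[\rm(b)] $w=w'$ as birational maps;
\item[\rm(c)] $W=W'$ as operators on $\kk[[z_1,\ldots,z_n]]$ for every $n$.
\end{itemize}
\end{thm}

Once (c) is known, $q$ and $t$ may be given any numerical values at which the
coefficients are defined. Terminating cases, in which a numerator parameter
equals $q^{-N}$, are therefore included.

The link between the operators and the maps is the following.

\begin{lemma}\label{conj}
$A_\rho$ commutes with $X$, $B_\sigma$ commutes with $Y$, and
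$$
A_\rho^{-1}YA_\rho=\rho(X)^{-1}Y,\qquad
B_\sigma^{-1}XB_\sigma=\sigma(Y)^{-1}X .
$$
\end{lemma}
{\it Proof.}\quad The two commutations are clear. The first formula holds
because $A_\rho^{-1}\omega A_\rho=\rho(z_n)^{-1}\omega$ and $A_\rho$ commutes
with the $T_i$.

For the second, let $\lambda$ and $\mu$ be the partitions obtained by sorting
$\eta$ and $\theta=(\eta_2,\ldots,\eta_n,\eta_1+1)$. Put
$l=\#\{j:\eta_j>\eta_1\}$. Then $\mu$ is $\lambda$ with the node
$(l+1,\eta_1+1)$ added, so
$\sigma_\mu=\sigma(q^{\eta_1}t^{-l})\sigma_\lambda$. By (\ref{eig}),
$q^{\eta_1}t^{-l}$ is the eigenvalue of $Y$ on $E_\theta$. Hence (\ref{raise})
gives $B_\sigma X\omega=\sigma(Y)X\omega B_\sigma$. As $\omega$ is invertible
and commutes with $B_\sigma$, the result follows.\hfill$\Box$

\medskip
Thus conjugation performs the maps (\ref{maps}) on the pair $(X,Y)$. When $n=1$
these operators commute up to a scalar, but for $n>1$ the operator $C$ in
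(\ref{comm}) is not a scalar. We therefore study (\ref{maps}) with no
commutation rule at all.

\section{Non-commuting variables}

In this section $k$ is any field containing $\cc$, and $X,Y$ are any linear
operators on a $k$-vector space $V$. For arbitrary non-zero rational functions
$\rho,\sigma$ over $\cc$, define the {\it moves}
\begin{equation}\label{moves}
\alpha_\rho(X,Y)=(X,\rho(X)^{-1}Y),\qquad
\beta_\sigma(X,Y)=(\sigma(Y)^{-1}X,Y).
\end{equation}
The first is said to be defined if $X-a$ is invertible for every zero and pole
$a\in\cc$ of $\rho$, and likewise for the second.

Suppose that a sequence $w$ of moves, each defined in its turn, takes $(X,Y)$
to $(X',Y')$. Then
$$
X'=GX,
$$
where $G$ is the product, later factors on the left, of the operators
$\sigma(\,\cdot\,)^{-1}$ used in the $\beta$-moves. The same sequence can be
applied to commuting variables, and we again write $w$ for the resulting map.

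\begin{prop}\label{key}
Let $b\in k$. Suppose that when $w$ is applied to the point $(0,b)$, no $\rho$
or $\sigma$ is evaluated at one of its zeros or poles. Suppose also that the
second coordinate of $w(u,b)\in k(u)^2$ is identically $b$. Then, for $v\in V$,
$$
Yv=bv\quad\Longrightarrow\quad Y'Gv=b\,Gv .
$$
\end{prop}

The proof carries a pair of vector-valued rational functions along the curve.
For $\phi\in V\otimes k(u)$ and a point $p$ of the projective line over
$\bar k$, let $\ord_p\phi$ be the order of the Laurent expansion of $\phi$ at
$p$. Let $x,y\in k(u)$ be regular at $u=0$, with $x(0)=0$. A {\it solution} for
$(x,y;X,Y)$ is a pair $\phi,\psi\in V\otimes k(u)$, both vanishing at $u=0$,
such that
\begin{equation}\label{sol}
(x-X)\phi=(y-Y)\psi
\end{equation}
and, at every point $p$ including $\infty$,
\begin{equation}\label{poles}
\ord_p\phi\ge\min(0,\ord_py),\qquad \ord_p\psi\ge\min(0,\ord_px).
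\end{equation}
Write $\phi_1,\psi_1$ for the coefficients of $u$ in the expansions at $u=0$.

\begin{lemma}\label{push}
Let a move, defined at $(X,Y)$, take $(X,Y)$ to $(\tilde X,\tilde Y)$ and
$(x,y)$ to $(\tilde x,\tilde y)$. Suppose that the function $\rho(x)$ or
$\sigma(y)$ involved is finite and non-zero at $u=0$. Then every solution
$(\phi,\psi)$ for $(x,y;X,Y)$ gives a solution $(\tilde\phi,\tilde\psi)$ for
$(\tilde x,\tilde y;\tilde X,\tilde Y)$, with
$$
\tilde\psi_1=\psi_1\quad\mbox{for }\alpha_\rho,\qquad
\tilde\psi_1=\sigma(Y)^{-1}\psi_1\quad\mbox{for }\beta_\sigma .
$$
\end{lemma}
{\it Proof.}\quad For a rational function $r$ with denominator $d$, the
difference quotient
$$
D_r(x,\xi)=\frac{r(x)-r(\xi)}{x-\xi}
$$
is a polynomial in $x,\xi$ divided by $d(x)d(\xi)$.

For the move $\alpha_\rho$ take $r=1/\rho$. Then $D_r(x,X)$ makes sense, and we
put
$$
\tilde\psi=\psi,\qquad \tilde\phi=r(x)\phi+D_r(x,X)Y\psi .
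$$
Since $\tilde y-\tilde Y=r(x)(y-Y)+(r(x)-r(X))Y$, equation (\ref{sol}) gives
\begin{equation}\label{new}
(x-X)\tilde\phi=(\tilde y-\tilde Y)\psi .
\end{equation}
The bound on $\psi$ is unchanged. To check the bound on $\tilde\phi$ at $p$ we
distinguish three cases.

(i) The value $x(p)$ is finite and is not a zero or pole of $r$. Then $\psi$
and $D_r(x,X)$ are regular at $p$, the function $r(x)$ has order $0$, and
$\ord_p\tilde y=\ord_py$. The bound follows from the definition of
$\tilde\phi$. This case includes $u=0$, and shows that $\tilde\phi$ vanishes
there.

(ii) The value $x(p)=a$ is finite and is a zero or pole of $r$. Then $a-X$ is
invertible, so the left side of (\ref{new}) has order exactly
$\ord_p\tilde\phi$. As $\psi$ is regular at $p$, the right side has order at
least $\min(0,\ord_p\tilde y)$.

(iii) The function $x$ has a pole at $p$. Then the left side of (\ref{new}) has
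order exactly $\ord_px+\ord_p\tilde\phi$, and the right side has order at least
$\min(0,\ord_p\tilde y)+\ord_px$.

This settles $\alpha_\rho$. Conditions (\ref{sol}) and (\ref{poles}) are
symmetric under $(x,X,\phi)\leftrightarrow(y,Y,\psi)$, and $x(0)=0$ has not yet
been used. So for $\beta_\sigma$, with $r=1/\sigma$, we obtain the solution
$$
\tilde\phi=\phi,\qquad \tilde\psi=r(y)\psi+D_r(y,Y)X\phi .
$$
Put $c=y(0)$. Because $x(0)=0$, the coefficient of $u$ in (\ref{sol}) reads
$X\phi_1=-(c-Y)\psi_1$. Therefore
$$
\tilde\psi_1=r(c)\psi_1-D_r(c,Y)(c-Y)\psi_1=r(Y)\psi_1 ,
$$
as required.\hfill$\Box$

\medskip\noindent
{\bf Proof of Proposition \ref{key}}\\
If $Yv=bv$ then $(\phi,\psi)=(0,uv)$ is a solution for $(u,b;X,Y)$. Applying
Lemma \ref{push} to each move in turn, we reach a solution $(\phi',\psi')$ for
$(x'(u),b;X',Y')$ with $\psi'_1=Gv$. The second coordinate of the curve is now
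constant, so by (\ref{poles}) the function $\phi'$ has no poles. It vanishes at
$u=0$, and hence is zero. Then (\ref{sol}) says that $(b-Y')\psi'=0$, and we
take the coefficient of $u$.\hfill$\Box$

\medskip
We record one more fact. A relation $XY=YXC$ is visibly preserved by both moves
(\ref{moves}), with the same $C$. If such a relation holds, then
\begin{equation}\label{cancel}
Y'G=GY\quad\Longrightarrow\quad X'Y'=Y'GXC=GYXC=GXY=X'Y .
\end{equation}

\section{Proof of the transfer principle}

We return to the operators (\ref{XY}) on $V=\kk[[z_1,\ldots,z_n]]$. Replacing
$W$ by $W'^{-1}W$, we may assume in both theorems that $W'$ is the empty word.
By Lemma \ref{conj} and induction on the length of $W$,
\begin{equation}\label{ad}
(X',Y'):=w(X,Y)=(W^{-1}XW,\;W^{-1}YW).
\end{equation}
All the moves are defined, since every intermediate pair is conjugate to
$(X,Y)$. In each theorem (c) trivially implies (a).

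\subsection{From one variable to the plane}

Let $n=1$, so that $X=z$ and $Yz^m=q^{m-1}z^m$. Let $\mathcal O$ be the ring
obtained from $\cc[q^{\pm1},y]$ by inverting all $q^iy-a$ with $i\in\zz$ and
$a\in\cc\setminus\{1\}$. Its elements are regular at $q=y=1$. The series
$$
\sum_{j\ge0}X^jc_j(q,Y),\qquad c_j\in\mathcal O,
$$
form a ring $\mathcal D$ under the rule $YX=qXY$. This ring acts faithfully on
$V$, and setting $q=1$ is a homomorphism $\mathcal D\to\cc(y)[[x]]$.

If $\tilde X\in X\mathcal D$ and $\tilde Y\in Y+X\mathcal D$, then
$\rho(\tilde X)\in1+X\mathcal D$ and $\sigma(\tilde Y)$ is a unit of
$\mathcal D$. By induction, therefore, $X'$ and $Y'$ lie in $\mathcal D$, and
at $q=1$ they become the expansions in powers of $x$ of the two coordinates of
$w(x,y)$.

If $W$ is the identity operator then $(X',Y')=(X,Y)$, so $w$ is the identity.
Suppose only that $W1=1$, and write $Y'=\sum_jX^jc_j(q,Y)$. By (\ref{ad}),
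$$
\sum_jz^jc_j(q,q^{-1})=Y'1=q^{-1}.
$$
At $q=1$ this says that the second coordinate of $w(x,1)$ is $1$, so that
$\Gamma_W$ is the line $y=1$. Thus (a) implies (b) in both theorems.

\subsection{From the plane to $n$ variables}

{\bf Proof of Theorem \ref{main}}\\
Suppose that $w$ maps the line $y=1$ to itself. Apply Proposition \ref{key}
with $k=\kk$, $b=1$ and $v=z_n=X1$. Since $Gv=X'1$, it gives $Y'X'1=X'1$. By
(\ref{ad}) this means
$$
Y(z_n\,W1)=z_n\,W1 .
$$
So $W1$ is constant, by (\ref{ker}), and its constant term is $1$.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{op}}\\
Suppose that $w$ is the identity. Each eigenvalue $b$ in (\ref{eig}) is either
$1$ or transcendental over $\cc$, and each move fixes $(0,b)$. Proposition
\ref{key} thus applies to every polynomial $v=E_\eta$ and gives
$Y'GE_\eta=GYE_\eta$. None of these operators lowers the order of a power
series, so $Y'G=GY$ on $V$. Since $X'$ is injective, (\ref{comm}) and
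(\ref{cancel}) give $Y'=Y$. That is, $W$ commutes with $Y$.

The same argument applies to the word $A_{1-x}^{-1}WA_{1-x}$. Hence $W$ also
commutes with $A_{1-x}YA_{1-x}^{-1}=(1-X)Y$, and therefore with $X$. It
commutes with the $T_i$, and so by (\ref{hecke}) with every $z_i$. Finally
$W1=1$ by Theorem \ref{main}, so $W$ is the identity.\hfill$\Box$

\medskip\noindent
{\it Remark.}\quad The construction in Lemma \ref{push} is undone by the
inverse move, because $D_{1/r}(x,\xi)=-D_r(x,\xi)/(r(x)r(\xi))$. It follows from
(\ref{ker}) and (\ref{ad}) that the solutions for the curve $w(u,1)$ and the
operators (\ref{XY}) form a one-dimensional space, on which $\psi_1$ is a
multiple of $z_nW1$. So (\ref{sol}) and (\ref{poles}) form a system of
$q$-difference equations which determines any nested series directly from its
curve. It plays the part that Kaneko's system for ${}_2\Phi_1$ plays in
\cite{bf}.

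\section{Transformation formulae}

In this section the parameters are generic complex numbers.

\subsection{Euler transformation}

Theorem \ref{main} turns (\ref{euler}) at once into the $n$-variable Euler
transformation of \cite[Prop.~3.1]{bf}. It also explains why there is no
formula of the same shape for series of higher order.

\begin{prop}
Suppose that
$B_\sigma A_{1-x}^{-1}1=A_\rho B_{\tilde\sigma}A_{1-x}^{-1}1$ with $\rho\ne1$.
Then $(1-y)/\sigma(y)$ has degree at most $2$, so that the series on the left
is a ${}_2\Phi_1$ or one of its limiting cases.
\end{prop}
{\it Proof.}\quad The two sides have the same curve. On it, put
$\tilde y=\rho(x)y$, so that
$x=(1-y)/\sigma(y)=(1-\tilde y)/\tilde\sigma(\tilde y)$. Each of $y$ and
$\tilde y$ generates the function field of the curve, and so has degree $1$.
The non-constant function $\rho(x)=\tilde y/y$ then has degree at most $2$, and
hence so has $x$.\hfill$\Box$

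\subsection{$q$-Pfaff--Kummer transformation}

The one-variable formula \cite[(1.5.4)]{gr} is
\begin{equation}\label{pk}
{}_2\phi_1\harg{a,b}{c}{z}=\frac{(az)_\infty}{(z)_\infty}\,
{}_2\phi_2\harg{a,c/b}{c,az}{bz}.
\end{equation}
Here $z$ occurs in a parameter on the right, and the extension in \cite{bf}
requires a specialized argument. However, expanding in powers of $z$ shows that
$$
\nabla\Big(\frac{z^m}{(-az)_\infty}\Big)
=q^{m(m-1)/2}z^m\frac{(az)_\infty}{(az;q)_m},
$$
so the right side of (\ref{pk}) is a nested series after all. Theorem
\ref{main} gives the following.

\begin{prop}
For arbitrary $z=(z_1,\ldots,z_n)$,
$$
{}_2\Phi_1\harg{a,b}{c}{z}=\prod_{i=1}^n\frac1{(z_i)_\infty}\;
\nabla\left(\prod_{i=1}^n\frac1{(-az_i)_\infty}\;
{}_2\Phi_1\harg{a,c/b}{c}{-bz}\right).
$$
\end{prop}

\subsection{$q$-Saalsch\"utz and five-term relations}

Write $[a,b]$ for the rational function $\xi\mapsto(1-a\xi)/(1-b\xi)$. For
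$n=1$ the relation
$$
B_{[b,c]}A_{[c,a]}B_{[a,b]}=A_{[b,a]}B_{[a,c]}A_{[c,b]},
$$
applied to $z^m$, is (\ref{euler}) with $(a,b,c,z)$ replaced by
$(c/a,bq^m,cq^m,az)$. By Theorem \ref{op} it holds for all $n$. If
$K_{\lambda/\mu}(a,b)$ denotes the coefficient of $P_\lambda$ in
$A_{[a,b]}P_\mu$, we obtain
$$
\sum_\kappa\frac{(a)_\kappa}{(c)_\kappa}K_{\lambda/\kappa}(b,a)K_{\kappa/\mu}(c,b)
=\frac{(b)_\lambda(a)_\mu}{(c)_\lambda(b)_\mu}K_{\lambda/\mu}(c,a),
$$
which is the skew $q$-Saalsch\"utz formula of Rains \cite{rains1}.

One can also start from the plane. Direct substitution gives
\begin{equation}\label{pent}
\alpha_{1-ax}\,\beta_{1-by}\,\alpha_{1-ax}^{-1}\,\beta_{1-by}^{-1}
=\beta_y\,\alpha_{1+abx}^{-1}\,\beta_y^{-1},
\end{equation}
both sides sending $(x,y)$ to $(x/(1+abxy),\,y(1+abxy))$. The operator identity
which Theorem \ref{op} attaches to (\ref{pent}) is a form of the five-term
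relation of Garsia and Mellit \cite{gm}.

\subsection{Parameters depending on $q$}\label{limit}

For $d\ne0,1$ and $c=d/(d-1)$ there is the one-variable identity
$$
{}_2\phi_1\harg{qd,0}{d}{z}=\frac{1-cz}{(z)_\infty}
=\frac{(cz)_\infty}{(qcz)_\infty(z)_\infty},
$$
whose parameters involve $q$. Its analogue for $n=2$ is false: the coefficient
of $z_1z_2$ in the ${}_2\Phi_1$ has a pole at $t=d$, whereas the product does
not depend on $t$. So in Theorem \ref{main} it is essential that (a) hold
identically in $q$ with the parameters fixed.

\section{The symplectic Cremona group}

We now drop the conditions on $\rho(0)$ and $\sigma(1)$. The maps (\ref{maps})
preserve $dx\wedge dy/xy$. By a theorem of Blanc \cite[Thm.~1]{blanc}, the
group ${\rm Symp}$ of all birational maps of $\cc^2$ preserving this form is
generated by the monomial maps $SL_2(\zz)$, the scalings, and
$(x,y)\mapsto(y,(1+y)/x)$. It is therefore generated by the maps (\ref{maps}).

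\subsection{Relations in non-commuting variables}

Let $R$ be a $\cc$-algebra and $\Omega$ a set of pairs of elements of $R$.
Assume that every non-zero complex polynomial in either member of a pair is
invertible, and that $\Omega$ is stable under all moves (\ref{moves}). An
example is the set of all non-commuting pairs in a division algebra.

\begin{thm}\label{nc}
If a sequence of moves is the identity on the plane, then there is an integer
$l$ such that it sends every $(X,Y)\in\Omega$ to $(C^{-l}XC^l,C^{-l}YC^l)$,
where $C=X^{-1}Y^{-1}XY$.
\end{thm}
{\it Proof.}\quad Let $\mathcal G$ be the group of sequences of moves, two
being identified when they agree both on $\Omega$ and on the plane. Let $H$ be
the subgroup generated by all $\beta_\sigma$ and by those $\alpha_\rho$ with
$\rho(0)\ne0,\infty$. Let $M$ be the subgroup generated by $\alpha_{1/x}$ and
$\beta_y$. It normalizes the group of scalings, which lies in $H$.

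\smallskip
{\it Step 1: an element $w\in H$ which is trivial on the plane is trivial.}
Given $(X,Y)\in\Omega$, make $R$ a vector space over $k=\cc(b)$ by letting the
indeterminate $b$ act as right multiplication by $Y$. Let $X$ and $Y$ act by
left multiplication. Under the generators of $H$ the point $(0,b)$ moves only
to points $(0,cb)$ with $c\in\cc^*$, so Proposition \ref{key} applies. With
$v=1$ it gives $Y'G=GY$, and then $Y'=Y$ by (\ref{cancel}). Applying this to
the element $\alpha_{1-x}^{-1}w\alpha_{1-x}$ and the pair $(X,(1-X)Y)$ gives
$(1-X')Y'=(1-X)Y$. Hence $X'=X$.

In particular (\ref{pent}) holds in $\mathcal G$.

\smallskip
{\it Step 2: the group $M$.} Put $S=\alpha_{1/x}\beta_y\alpha_{1/x}$. Then
$S(X,Y)=(Y^{-1},Y^{-1}XY)$, from which
\begin{equation}\label{S}
S\beta_{\sigma(y)}=\alpha_{\sigma(1/x)}S,\qquad
S\alpha_{\rho(x)}=\beta_{1/\rho(y)}S,\qquad
S^4(X,Y)=(C^{-1}XC,C^{-1}YC).
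\end{equation}
By the first two relations $S^4$ is central, and $\mathcal G$ is generated by
$M$ and the $\beta_\sigma$. The second relation with $\rho=1/x$ is the braid
relation between $\alpha_{1/x}$ and $\beta_y$. By the standard presentation of
$SL_2(\zz)$, the action on the plane maps $M$ onto $SL_2(\zz)$ with kernel
generated by $S^4$.

\smallskip
{\it Step 3: $\mathcal G=MH$.} It is enough to show that
$m^{-1}\beta_\sigma m\in MH$ for all $m\in M$ and all $\sigma$, since $MH$ is
then stable under left multiplication by $\mathcal G$.

Let $\xi=x^iy^j$ be the second coordinate of the monomial map $m$. It
determines $m$ up to left multiplication by powers of $\beta_y$ and $S^4$,
which commute with every $\beta_\sigma$. So the group
$$
J_\xi:=\{m^{-1}\beta_\sigma m:\sigma(0)=1\}
$$
depends only on $\xi$, and $g^{-1}J_\xi g=J_{\xi\circ g}$ for $g\in M$.

Replacing $m$ by $S^2m$ inverts $\xi$, and $S^2$ normalizes the group of all
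$\beta_\sigma$. We may therefore assume that $\xi=y$ or that $i>0$. The first
case is clear. In the second, write $\sigma(y)=cy^e\sigma_0(y)$ with
$\sigma_0(0)=1$. The factors $y^e$ and $c$ contribute an element of $M$ and a
scaling, so it remains to prove that $J_\xi\subset H$.

We use induction on $i$. By (\ref{S}), $J_x$ consists of the $\alpha_\rho$ with
$\rho(0)=1$. Its conjugates by powers of $\beta_y$ are the $J_{xy^j}$, which
settles $i=1$. Also (\ref{pent}) shows that $J_{xy}$ lies in the group
generated by $J_x$ and $J_y$. For $i\ge2$, since $i$ and $j$ are coprime we can
choose $i_1,j_1$ with $i_1j-j_1i=1$ and $0<i_1<i$. Put
$\xi_1=x^{i_1}y^{j_1}$ and $\xi_2=\xi/\xi_1$. Some $g\in M$ acts on the plane
by $(x,y)\mapsto(\xi_1,\xi_2)$. Conjugating by $g$, we find that $J_\xi$ lies
in the group generated by $J_{\xi_1}$ and $J_{\xi_2}$, and so in $H$.

\smallskip
{\it Step 4.} Suppose that $mh$, with $m\in M$ and $h\in H$, is trivial on the
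plane. The map $h^{-1}$ is regular at the generic point of the line $x=0$ and
acts on that line by $y\mapsto cy$. The monomial map $m$ does the same, so its
second coordinate is $y$. Thus $m=S^{4l}\beta_y^{\,j}$ for some $l$ and $j$. By
Step 1 the element $\beta_y^{\,j}h$ is trivial, and so $mh=S^{4l}$. As the
moves preserve $C$, the result follows from (\ref{S}).\hfill$\Box$

\subsection{The action on $q$-difference operators}

Let $\tau_i$ be the shift $z_i\mapsto qz_i$, and let $F$ be the skew field of
fractions of $\kk(z)[\tau_1^{\pm1},\ldots,\tau_n^{\pm1}]$. Its symmetric part
$F^{S_n}$ contains Macdonald's difference operators.

\begin{thm}\label{daha}
For every $n$ the group ${\rm Symp}$ acts, on the right, by automorphisms of
$F^{S_n}$. The map $\alpha_\rho$ fixes the $z_i$ and sends $\tau_i$ to
$\rho(z_i)^{-1}\tau_i$. The maps $\beta_\sigma$ fix Macdonald's operators, and
$\beta_y$ acts as conjugation by $\nabla$.
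\end{thm}
Up to scalings, the restriction to $SL_2(\zz)$ is thus Cherednik's action.

\medskip\noindent
{\it Proof.}\quad Let $Q=F\rtimes S_n$, an Artinian ring. Let
$\mathcal H\subset Q$ be the double affine Hecke algebra, which is generated by
the $T_i$ and by $X^{\pm1},Y^{\pm1}$ as in (\ref{XY}). Its left $\kk(z)$-span
is $\kk(z)[\tau^{\pm1}]\rtimes S_n$ \cite{cher}. Hence every element of $Q$ has
the form $d^{-1}h$ with $d,h\in\mathcal H$. So $Q$ is the classical ring of
quotients of $\mathcal H$, and automorphisms of $\mathcal H$ extend uniquely to
$Q$.

Let $\Omega$ be the set of pairs $(\theta X,\theta Y)$, where $\theta$ runs
over the $\kk$-automorphisms of $Q$ fixing every $T_i$. Such a $\theta$ is
determined by its pair. If a move sends $(X,Y)$ to $(\theta'X,\theta'Y)$, then
it sends $(\theta X,\theta Y)$ to $(\theta\theta'X,\theta\theta'Y)$, and so it
preserves $\Omega$.

The move $\alpha_\rho$ is realized in this way by the automorphism
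$\tau_i\mapsto\rho(z_i)^{-1}\tau_i$. The operator $\nabla$ extends to Laurent
polynomials, acting on $V_\lambda$ by
$\prod_iq^{\lambda_i(\lambda_i-1)/2}t^{(1-i)\lambda_i}$. The proof of Lemma
\ref{conj} shows that conjugation by it is an automorphism of $\mathcal H$
realizing $\beta_y$. Hence $S$ is realized by an automorphism. This
automorphism sends $X$ to $Y^{-1}$, so non-zero polynomials in $Y$, like those
in $X$, are invertible in $Q$. By (\ref{S}) every $\beta_\sigma$ is realized as
well.

Theorem \ref{nc} now applies to $\Omega$. Let $T_{w_0}$ be the element of the
Hecke algebra attached to the longest permutation. Its square commutes with the
$T_i$, and is the product of $C^{-1}$ with an invertible element of the algebra
generated by $T_1,\ldots,T_{n-2}$. That algebra commutes with $X$ and $Y$. So a
sequence of moves which is trivial on the plane acts on $Q$ as conjugation by a
power of $T_{w_0}^2$.

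Let $e$ be the idempotent of the Hecke algebra with $T_ie=eT_i=te$. All our
automorphisms fix $e$, and conjugation by $T_{w_0}^2$ is trivial on $eQe$.
Hence ${\rm Symp}$ acts on $eQe$. If $e_0$ is the ordinary symmetrizer, then
$ee_0=e_0$ and $e_0e=e$, so $eQe\cong e_0Qe_0\cong F^{S_n}$. Finally
$\beta_\sigma$ fixes $Y$ and the $T_i$. It therefore fixes all the Cherednik
operators, whose symmetric functions give Macdonald's operators.\hfill$\Box$

\end{document}
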